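\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\lin}{in}
\DeclareMathOperator{\lout}{out}

\title{The minimal complexity of surfaces beyond exponent sum one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a word $w$ of exponent sum $\pm1$ in an HNN extension over malnormal subgroups, Chen proved that boundary-incompressible $w$-admissible surfaces satisfy $-\chi(S)\ge\frac12\deg(S)$, and that $\frac12$ improves to $1-\frac1n$ under a condition excluding torsion of order less than $n$. He asked about other exponent sums. We prove the first inequality for every nonzero exponent sum, apart from a necessary exception. We also prove it in every free product when $w$ has infinite order in the abelianization. The constant $\frac12$ is optimal. We extend the second inequality to a class of words in which all nonzero exponent sums occur. As an application, Howie's conjecture on proper powers holds for all relators of infinite order in the abelianization.
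\end{abstract}

\maketitle

\section{Introduction}

A single relation imposed on a free product or an HNN extension may collapse the vertex groups, and it is an old problem to decide when it does not. For $A\star\Z$ and a relator of nonzero exponent sum this is the Kervaire--Laudenbach conjecture. Klyachko \cite{Klyachko} proved it for torsion-free $A$ and exponent sum $\pm1$, and two recent preprints \cite{OAIa,OAIb} settle it in general. For other splittings less is known, even when the relator is a proper power.

\begin{conjecture}[Howie \cite{Howie87}]\label{conj:Howie}
If $w\in A\star B$ is not conjugate into $A$ or $B$, then $A$ and $B$ embed in $(A\star B)/\nc{w^m}$ for all $m\ge2$.
\end{conjecture}

This is known for $m\ge4$ \cite{Howie90}, for $m=3$ in the absence of involutions \cite{DH92}, and for left-orderable factors, where $m=1$ is also allowed \cite{ChenLodha}.

Chen \cite{Chen} approached such problems through a quantitative statement: a surface bounded efficiently by many copies of $w^{\pm1}$ has very negative Euler characteristic. His theorem needs $w$ to have exponent sum $\pm1$. We extend the case of his inequality that allows arbitrary torsion to all nonzero exponent sums, and we weaken the hypothesis in the remaining cases. The inequalities are Theorems \ref{thmA:main} and \ref{thmA:free} below. We first state two consequences.

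\begin{theoremA}\label{thmA:Howie}
Let $A$ and $B$ be arbitrary groups. Suppose that $w\in A\star B$ is not conjugate into a factor and has infinite order in the abelianization of $A\star B$. Then $A$ and $B$ embed in $(A\star B)/\nc{w^m}$ for all $m\ge2$. For $m\ge3$ the quotient is hyperbolic relative to $\{A,B\}$.
\end{theoremA}

Both bounds on $m$ are best possible, as one sees from $w=ab$ in $\langle a\mid a^2\rangle\star\langle b\rangle$.

Now let $H=A\star_C$ be an HNN extension with stable letter $t$ and associated subgroups $C_1,C_2\le A$, and let $p\colon H\to\Z$ be the exponent sum of $t$. Call $w\in H$ \emph{mixed} if its cyclically reduced form contains both $t$ and $t^{-1}$. When $p(w)=\pm1$, this just says that $w$ is not conjugate to any $at^{\pm1}$ with $a\in A$.

\begin{theoremA}\label{thmA:HNN}
Let $w\in H=A\star_C$ have $p(w)\ne0$.
\begin{enumerate}
\item If $C_1$ and $C_2$ are malnormal in $A$ and $w$ is mixed, then $A$ embeds in $H/\nc{w^m}$ for all $m\ge2$.
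\item If $H=A\star\Z$, then $H/\nc{w^m}$ is hyperbolic relative to $A$ for all $m\ge3$.
\end{enumerate}
\end{theoremA}

For $p(w)=\pm1$, part (1) is \cite[Theorem 6.11]{Chen} and part (2) is due to Klyachko and Lurye \cite{KL}. Part (2) fails for $p(w)=0$; see \cite[Example 1]{KL}.

\subsection{More detailed statements of results}

The boundary components of a \emph{$w$-admissible surface} $S$ represent nonzero powers $w^k$ or elements of the vertex groups, and $\deg(S)$ is the sum of the numbers $|k|$. It is \emph{boundary-incompressible} if no positive power can be cancelled against a negative one along an arc. Section \ref{sec:adm} has the precise definitions.

Following \cite[Definition 5.1]{Chen}, for $2\le n\le\infty$ a pair $C\le A$ is \emph{$n$-RF} if the following holds for each $a\in A\setminus C$. In every relation
\begin{equation}\label{eq:RF}
a^{\epsilon_1}c_1\cdots a^{\epsilon_r}c_r=1\qquad(r\ge1,\ \epsilon_i=\pm1,\ c_i\in C)
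\end{equation}
with $c_i\ne1$ whenever $\epsilon_i=-\epsilon_{i+1}$ (indices mod $r$), at least $n$ of the $\epsilon_i$ are equal. For $n=2$ this is malnormality \cite[Lemma 5.24]{Chen}. For trivial $C$ it says that all nontrivial elements of $A$ have order at least $n$.

The main theorem of Chen \cite[Theorem 6.1]{Chen} gives $-\chi(S)\ge(1-\frac1n)\deg(S)$ when $C_1$ and $C_2$ are $n$-RF in $A$, the word $w$ is mixed, and $p(w)=\pm1$. He asks in \cite[Question 7.1]{Chen} whether $p(w)\neq0$ is enough for $H=A\star\Z$.

We need one more notion, which depends only on the signs of the letters $t^{\pm1}$. Let $w=a_1t^{\epsilon_1}\cdots a_Lt^{\epsilon_L}$ be cyclically reduced and mixed, with $p(w)>0$. Extend the $\epsilon_j=\pm1$ periodically, and define $(h_j)_{j\in\Z}$ by $h_0=0$ and $h_j-h_{j-1}=\epsilon_j$. The \emph{depth} of $w$ is
\[
D=\max_{i<j}\,(h_i-h_j)\ge1.
\]
Let $\mu(k)$ be the number of descents from height $k+D$ to height $k$. That is, $\mu(k)$ is the largest $r$ for which there are $i_1<j_1<\dots<i_r<j_r$ with $h_{i_s}=k+D$ and $h_{j_s}=k$ for all $s$. It depends only on $k$ mod $p(w)$. We say that $w$ and $w^{-1}$ have a \emph{dominant descent} if $\mu$ attains its maximum on exactly one residue class mod $p(w)$.

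\begin{theoremA}\label{thmA:main}
Let $w\in H=A\star_C$ have $p(w)\ne0$, and let $S$ be a boundary-incompressible $w$-admissible surface.
\begin{enumerate}
\item Suppose that $C$ is trivial, or that $C_1,C_2$ are malnormal and $w$ is mixed. Then
\[
-\chi(S)\ge\tfrac12\deg(S).
\]
\item Suppose that $C_1,C_2$ are $n$-RF in $A$ for some $2\le n\le\infty$, and that $w$ has a dominant descent. Then
\[
-\chi(S)\ge\left(1-\tfrac1n\right)\deg(S).
\]
\end{enumerate}
\end{theoremA}

Part (1) answers Chen's question for $n=2$, the case in which $A$ is an arbitrary group. The constant is optimal. The hypothesis $p(w)\ne0$ cannot be dropped, and neither can mixedness when $C\ne1$ (Section \ref{subsec:examples}).

Part (2) contains Chen's theorem, since there is only one residue class when $p(w)=\pm1$. It also covers the mixed words of nonzero exponent sum for which Clifford--Goldstein \cite{CG} and Fenn--Rourke \cite{FR96} extended Klyachko's theorem. By \cite{FR98} and Lemma \ref{lem:derivative}, these are the words for which $\mu$ is supported on a single residue class. The sign pattern $tt^{-1}tt^{-1}t\cdot tt^{-1}t$, where $\mu$ takes the values $2$ and $1$, is covered by part (2) and not by those results. For $n\ge3$ and words without a dominant descent we obtain only the constant $\frac12$, so Chen's question is not settled here in that range.

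In a free product, the exponent sum can be replaced by any homomorphism to $\Q$.

\begin{theoremA}\label{thmA:free}
Let $w\in A\star B$ be as in Theorem \ref{thmA:Howie}. Then every boundary-incompressible $w$-admissible surface satisfies $-\chi(S)\ge\frac12\deg(S)$.
\end{theoremA}

For left-orderable factors, Chen and Lodha \cite{ChenLodha} prove $-\chi(S)\ge\deg(S)$ with no homological assumption. Their proof, like those of Duncan--Howie \cite{DH91} and Louder--Wilton \cite{LW}, orients a system of arcs in $S$ by means of an order and counts changes of orientation. We borrow this scheme, but our groups carry no order. We order the positions in $w$ lexicographically instead, and count only the changes in one direction. This costs exactly the factor $2$ that torsion makes unavoidable.

\subsection{Organization of the paper}
Section \ref{sec:adm} introduces surfaces and oriented trees, and Section \ref{sec:normal} puts both in a normal form. Section \ref{sec:half} proves the bound $\frac12$ for actions on trees. Section \ref{sec:RF} proves Theorem \ref{thmA:main}(2). The remaining theorems are deduced in Section \ref{sec:app}, and Section \ref{sec:questions} lists two questions.

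\section{Admissible surfaces and oriented trees}\label{sec:adm}

Let $H$ be a group, $X$ a $K(H,1)$, and $w\in H$ an element whose distinct powers are not conjugate. We use the definitions of \cite[Section 2]{Chen}, but allow arbitrary additional boundary, as in \cite{DH91,GMW}.

\begin{definition}
A \emph{$w$-surface} is a map $f\colon S\to X$ from a compact oriented surface, together with a set of boundary components called the \emph{$w$-boundary}. Each of these represents the conjugacy class of some $w^k$ with $k\ne0$, and each component of $S$ contains at least one of them. The \emph{degree} $\deg(S)$ is the sum of the numbers $|k|$. The other boundary components are \emph{outer}. For $H=A\star_C$ (resp.\ $H=A\star B$), the surface is \emph{$w$-admissible} if each outer component is conjugate into $A$ (resp.\ into $A$ or $B$).

A $w$-surface is \emph{boundary-compressible} if it contains a pair of pants bounded by two $w$-boundary components representing $w^k$ and $w^{-l}$, with $k,l>0$, and by a curve representing $w^{l-k}$. Otherwise it is \emph{boundary-incompressible}.
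\end{definition}

An \emph{oriented $H$-tree} is a simplicial tree $T$ with directed edges and an action of $H$ preserving the directions. It has a height function $h$ on vertices that increases by one along each edge. The \emph{drift} $p(g)=h(gv)-h(v)$ does not depend on $v$ and is a homomorphism $H\to\Z$.

\begin{definition}
Two distinct edges at a vertex $v$ form a \emph{peak} if both lie below $v$, a \emph{valley} if both lie above $v$, and a \emph{straight} pair otherwise. Peaks and valleys are called \emph{folds}. The tree is \emph{malnormal} if no nontrivial element of $H$ fixes both edges of a fold.

For hyperbolic $g\in H$, let $F(g)$ be the number of folds on its axis modulo $\langle g\rangle$. For elliptic $g$ put $F(g)=0$. For a $w$-surface $S$, let $F(S)$ be the sum of $F$ over the outer components.
\end{definition}

The Bass--Serre tree of $A\star_C$ is an oriented tree whose drift is the exponent sum. The edges on the two sides of the base vertex are the cosets of $C_1$ and of $C_2$ in $A$. So the tree is malnormal exactly when $C_1$ and $C_2$ are. Also, $F(w)>0$ exactly when $w$ is mixed.

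\begin{lemma}\label{lem:stab}
Let $T$ be malnormal, $p(w)\ne0$ and $F(w)>0$. Then the stabilizer of the axis $\ell$ of $w$ is an infinite cyclic group of translations.
\end{lemma}

\begin{proof}
The stabilizer acts faithfully on $\ell$, because $\ell$ contains a fold. An element reversing $\ell$ would therefore conjugate $w$ to $w^{-1}$, contradicting $p(w)\ne0$.
\end{proof}

\section{A normal form}\label{sec:normal}

In this section $T$ is a malnormal oriented $H$-tree, $p(w)>0$ and $F(w)>0$. We direct the axis $\ell$, and its translates, by the translation direction of $w$. Each edge of $\ell$ is then traversed \emph{up} or \emph{down}. The depth $D$ and the function $\mu$ are defined as in the introduction, from the heights of the vertices of $\ell$. Note that $D=1$ exactly when $\ell$ has no two consecutive down edges.

\subsection{Reducing the depth}
The following construction is a version for trees of the algebraic trick of Klyachko \cite{Klyachko}; compare \cite[Lemma 6.2]{Chen}. On sign patterns it is the Magnus derivative of \cite{CG,FR98}.

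Replace each vertex $v$ of $T$ by a new edge from $v^-$ to $v^+$. Attach the edges below $v$ to $v^-$ and the edges above $v$ to $v^+$. Then collapse all the old edges. The result is an oriented $H$-tree $T'$ whose edges are the vertices of $T$. The image of an old edge between heights $k$ and $k+1$ is given height $k$, so the drift is unchanged.

\begin{lemma}\label{lem:derivative}
\leavevmode
\begin{enumerate}
\item The tree $T'$ is malnormal. Elliptic elements stay elliptic, and $F(g)$ does not increase for any $g\in H$.
\item If $w$ has depth $D\ge2$ in $T$, then it has depth $D-1$ in $T'$, with the same function $\mu$. In particular its axis still contains a fold.
\item If $T$ is the Bass--Serre tree of an HNN extension over $n$-RF subgroups, then so is $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The edges of a fold of $T'$ are distinct vertices of $T$ of equal height. The path between them contains a fold, so only the identity fixes both. An element fixing a vertex of $T$ fixes an edge of $T'$.

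An axis in $T$ crosses the new edge at $v$ exactly when it is straight at $v$, and it crosses in the same direction. Thus an axis without folds stays without folds. For any other axis, each maximal run of up or down edges is shortened by one, and the element becomes elliptic if nothing is left. This does not increase the number of changes of direction.

(2) The height sequence of the new axis is the sequence $\min(h_{j-1},h_j)$ with consecutive repetitions deleted. Let $r\ge2$. A term of this sequence is at least $k+r-1$ exactly when the corresponding edge has an endpoint of height at least $k+r$. It is at most $k$ exactly when the edge has an endpoint of height at most $k$. No edge has both properties. Hence the old axis descends from $k+r$ to $k$ as many times as the new one descends from $k+r-1$ to $k$. Apply this with $r=D$ and $r=D+1$.

(3) There is one orbit of vertices and one orbit of edges in $T'$. Let $e$ be an edge of $T$ from $v$ to $v'$. The stabilizer of the collapsed subtree containing $e$ acts on that subtree with fundamental domain $e$, so it is the amalgam $H_v\star_{H_e}H_{v'}$ of stabilizers. Thus $H$ is an HNN extension of this amalgam, with the two factors as associated subgroups. By \cite[Proposition 5.26]{Chen}, if the amalgamated subgroup is $n$-RF in both factors, then both factors are $n$-RF in the amalgam.
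\end{proof}

\subsection{Cutting the surface}
Let $f\colon S\to X$ be a boundary-incompressible $w$-surface. All our inequalities are additive over components, so we take $S$ connected. Choose a $\pi_1(S)$-equivariant map from the universal cover $\widetilde S$ to $T$ as follows. Send a boundary line with elliptic stabilizer to a fixed vertex, and send every other boundary line homeomorphically onto the axis of its stabilizer. Extend over $\widetilde S$, transversely to the midpoints of the edges. This is possible because $\pi_1(S)$ acts freely and cocompactly on $\widetilde S$ and $T$ is contractible.

The preimage of the midpoints descends to a compact properly embedded $1$-manifold in $S$. We ignore its closed components and call the others \emph{arcs}. Their endpoints are \emph{slots}, and the segments of $\partial S$ between consecutive slots are \emph{corners}. Cutting $S$ along the arcs gives \emph{pieces}. If $|P|$ is the number of corners of a piece $P$, then there are $\frac12\sum_P|P|$ arcs, so
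\begin{equation}\label{eq:Euler}
-\chi(S)=\sum_P\left(\tfrac12|P|-\chi(P)\right).
\end{equation}
Every piece has a corner, and $\chi(P)\le0$ unless $P$ is a disk.

After lifting to $\widetilde S$, a slot determines an edge of $T$, and the two ends of an arc determine the same edge. A corner determines two distinct edges at a vertex, so it is a peak, a valley or straight. Corners that are consecutive on the boundary of a piece lie on the same side of the arc joining them, and so determine the same vertex. In particular, all corners of a lifted disk piece lie at one vertex.

A corner on the $w$-boundary lies on a translate of $\ell$. It therefore has an \emph{entry} slot and an \emph{exit} slot. It is a \emph{copy} of a pair of consecutive edges of $\ell$, which is well defined up to the stabilizer of $\ell$.

\begin{lemma}\label{lem:pieces}
\leavevmode
\begin{enumerate}
\item A disk piece has at least two corners.
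\item Every piece has an even number of straight corners.
\item If a lifted arc joins two lines covering the $w$-boundary, then these lines map to different translates of $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the two edges of a corner are distinct. Part (2) holds because, going around a boundary circle of a piece, we switch between edges below and above the vertex exactly at the straight corners.

For (3), suppose both lines map to $g\ell$. By Lemma \ref{lem:stab}, the generators of their stabilizers given by the boundary orientation map to $gw^kg^{-1}$ and $gw^{k'}g^{-1}$ for some $k,k'$. At the two ends of the arc, the boundary orientation points to opposite sides of the arc. So the two lines cross the common edge in opposite directions, and $k,k'$ have opposite signs. The arc therefore joins two different boundary components. A regular neighborhood of these components and the arc is a pair of pants whose third boundary represents $w^{-k-k'}$. This contradicts boundary-incompressibility.
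\end{proof}

\section{A lower bound for arbitrary groups}\label{sec:half}

\begin{theorem}\label{thm:tree}
Let $T$ be a malnormal oriented $H$-tree, and let $w\in H$ satisfy $p(w)\ne0$ and $F(w)>0$. Then every boundary-incompressible $w$-surface $S$ satisfies
\[
-\chi(S)\ge\tfrac12\bigl(\deg(S)-F(S)\bigr).
\]
\end{theorem}

Replacing $w$ by $w^{-1}$ if necessary and applying Lemma \ref{lem:derivative} repeatedly, we may assume $p(w)>0$ and $D=1$. Then every straight corner on the $w$-boundary has its entry below the vertex and its exit above it. Cut $S$ as in Section \ref{sec:normal}. From now on we use incompressibility only through Lemma \ref{lem:pieces}. Passing to a root of $w$ increases the degree, so we may also assume that $w$ generates the stabilizer of $\ell$.

We will select at least $\deg(S)$ corners, called cusps, in such a way that each disk piece without outer folds has two corners that are not cusps.

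\subsection{Levels}
Let $(e_i)_{i\in\Z}$ be the edges of $\ell$ in order. Put $s_i=1$ if $(e_i,e_{i+1})$ is straight and $s_i=0$ if it is a fold. This sequence is periodic and takes both values. The \emph{level} of $e_i$ is
\[
x_i=\sum_{j\ge0}2^{-j-1}s_{i+j}\in(0,1).
\]
Slots on the $w$-boundary inherit levels from $\ell$. Outer slots are given level $1$. For a corner $\gamma$ on the $w$-boundary, write $\lin(\gamma)$ and $\lout(\gamma)$ for the levels of its entry and exit. Then
\begin{equation}\label{eq:doubling}
\begin{aligned}
\lin(\gamma)&<\tfrac12,& \lout(\gamma)&=2\lin(\gamma)&&\text{if $\gamma$ is a fold},\\
\lin(\gamma)&>\tfrac12,& \lout(\gamma)&=2\lin(\gamma)-1&&\text{if $\gamma$ is straight}.
\end{aligned}
\end{equation}
So the level strictly increases at folds and strictly decreases at straight corners. The level $x_i$ also determines whether $e_i$ is up or down: it is up exactly when an even number of folds come before the next straight pair.

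An arc is \emph{tied} if its ends lie on the $w$-boundary and have equal levels. The two axes then cross the common edge in the same direction. Hence on each of its sides a tied arc joins two entries or two exits. A \emph{tied bigon} is a disk piece with two corners whose arcs are both tied. Its corners are both straight or both folds.

Gluing the tied bigons along their common arcs arranges the tied arcs into \emph{bands}. A band is a single arc, a rectangle or an annulus. It has two \emph{sides} on $\partial S$, and each of its arcs has one end on each side.

\subsection{Breaking ties}
Let $(d_k)_{k\in\Z}$ be the folds of $\ell$ in order, so that $wd_k=d_{k+F(w)}$. Let $\kappa_k$ be the $H$-orbit of the directed segment of $\ell$ that begins with the two edges of $d_k$ and ends with the two edges of $d_{k+1}$. Order the finitely many orbits $\kappa_k$ arbitrarily. Write $d_k\prec d_l$ if $(\kappa_k,\kappa_{k+1},\dots)$ is lexicographically smaller than $(\kappa_l,\kappa_{l+1},\dots)$.

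\begin{lemma}\label{lem:order}
The relation $\prec$ is a total order on the folds of $\ell$ modulo $\langle w\rangle$. In a tied bigon whose corners are folds, one corner is strictly larger than the other. Within a band, all these larger corners lie on the same side.
\end{lemma}

\begin{proof}
Suppose $\kappa_{k+j}=\kappa_{l+j}$ for all $j\ge0$. By periodicity this holds for all $j\in\Z$. Choose $g_j\in H$ carrying the segment with index $k+j$ to the segment with index $l+j$. Then $g_j$ and $g_{j+1}$ agree on the edges of $d_{k+j+1}$, so they are equal by malnormality. Thus $g_0$ stabilizes $\ell$. It is a power of $w$ carrying $d_k$ to $d_l$, which proves the first claim.

If the corners of a tied bigon were copies of the same fold $d$, they would lie on axes $g\ell$ and $g'\ell$ with $gd=g'd$ as ordered pairs of edges. Then $g=g'$, contrary to Lemma \ref{lem:pieces}(3).

Finally, two consecutive such bigons in a band match $d_k$ with $d_l$ and $d_{k+1}$ with $d_{l+1}$, for some $k$ and $l$. The two sides of the band map to the same path in $T$, so $\kappa_k=\kappa_l$. Hence $d_k\prec d_l$ if and only if $d_{k+1}\prec d_{l+1}$.
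\end{proof}

We now mark one end of each arc $+$ and the other $-$.
\begin{itemize}
\item If the levels differ, the end of higher level is marked $+$.
\item In a band, all slots on one side are marked $+$. This is the side with the larger folds if the band contains a bigon of folds, and either side otherwise.
\item An arc with two outer ends is marked arbitrarily.
\end{itemize}

If $x_i$ is maximal, then $(e_{i-1},e_i)$ is a fold and $(e_i,e_{i+1})$ is straight, by \eqref{eq:doubling}. So $e_i$ is an up edge and the fold is a valley. Let $\alpha$ be the $\prec$-largest valley whose exit has maximal level. Likewise, if $x_i$ is minimal, then $(e_{i-1},e_i)$ is straight and $(e_i,e_{i+1})$ is a peak. Let $\beta$ be the $\prec$-smallest peak whose entry has minimal level.

\begin{definition}
A corner on the $w$-boundary is an \emph{ordinary cusp} if its entry is marked $+$ and its exit is marked $-$. It is a \emph{special cusp} if it is a copy of $\alpha$ with both slots marked $-$, or a copy of $\beta$ with both slots marked $+$.
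\end{definition}

\begin{lemma}\label{lem:many}
There are at least $\deg(S)$ cusps.
\end{lemma}

\begin{proof}
Consider the corners from a copy of $\alpha$ to the next copy of $\beta$, inclusive. There are $\deg(S)$ such stretches, and no two share a corner. If the exit of $\alpha$ is marked $-$, then $\alpha$ is a cusp. If the entry of $\beta$ is marked $+$, then $\beta$ is a cusp. Otherwise the mark changes from $+$ to $-$ at some corner in between.
\end{proof}

\subsection{Cusps in a disk piece}

\begin{lemma}\label{lem:few}
A disk piece $P$ with no outer fold has at least two corners that are not cusps.
\end{lemma}

\begin{proof}
Lift $P$ and let $v$ be its vertex. An arc between two ordinary cusps has opposite marks at its ends, so it joins the exit of one to the entry of the other. Consecutive ordinary cusps of $P$ can therefore be listed as a \emph{chain} $\gamma_1,\dots,\gamma_j$, with the exit of $\gamma_i$ joined to the entry of $\gamma_{i+1}$ and
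\begin{equation}\label{eq:chain}
\lout(\gamma_i)\le\lin(\gamma_{i+1}).
\end{equation}
Straight corners lead from below $v$ to above $v$, while folds stay on one side. So a chain contains at most one straight corner. It contains one exactly when its first and last edges are on different sides of $v$.

Suppose that at most one corner of $P$ is not a cusp. There are three cases.

\smallskip
\emph{Case I: $P$ has an outer corner $\gamma$.} Then $\gamma$ is straight and all other corners are cusps. Leave $\gamma$ along the arc at its edge below $v$. Outer slots have level $1$, so we arrive at a slot that is marked $-$ and lies below $v$. A special cusp has no such slot, since $\alpha$ is a valley. So the slot is the exit of an ordinary cusp, which must be a peak. Its entry is marked $+$ and lies below $v$, and the argument repeats. We return to $\gamma$ along an edge below $v$. This is impossible, since $\gamma$ is straight.

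\smallskip
\emph{Case II: $P$ has a special cusp $\gamma$ and no outer corner.} Suppose $\gamma$ is a copy of $\alpha$. Its exit has maximal level and is marked $-$, so the arc there is tied. The corner $\gamma'$ across this arc has an exit of maximal level marked $+$. It is thus a valley and not a cusp. Similarly, if $\gamma$ is a copy of $\beta$, the arc at its entry is tied. The corner $\gamma'$ across it is a peak with entry of minimal level marked $-$, and is not a cusp.

Distinct special cusps give distinct corners $\gamma'$. Hence all corners other than $\gamma$ and $\gamma'$ are ordinary cusps. The two remaining slots of $\gamma$ and $\gamma'$ lie on the same side of $v$, and they have the same level $y$ by \eqref{eq:doubling}.

If $|P|=2$, then $P$ is a tied bigon, and the marks contradict the maximality of $\alpha$ or the minimality of $\beta$. If $|P|>2$, the other corners form a chain $\gamma_1,\dots,\gamma_j$ consisting of folds. The marks at its two ends, together with \eqref{eq:doubling} and \eqref{eq:chain}, give
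\[
y\le\lin(\gamma_1)<\lout(\gamma_j)\le y,
\]
a contradiction.

\smallskip
\emph{Case III: $P$ has no special cusp and no outer corner.} If all corners are cusps, they form a closed chain. It consists of folds, so the level strictly increases around it, which is absurd. So $P$ has one corner $\gamma$ that is not a cusp, and the rest form a chain $\gamma_1,\dots,\gamma_j$ with $j\ge1$.

The slot of $\gamma$ joined to the entry of $\gamma_1$ is marked $-$, and its other slot is marked $+$. As $\gamma$ is not a cusp, the first of these is its entry. Therefore
\[
\lin(\gamma)\le\lin(\gamma_1),\qquad\lout(\gamma_j)\le\lout(\gamma).
\]
The chain contains a straight corner if and only if $\gamma$ is straight. If it does, then $\lin(\gamma_1)\ge\lin(\gamma)>\frac12$, so this straight corner is $\gamma_1$. In either case $\gamma$ and $\gamma_1$ obey the same line of \eqref{eq:doubling}, and $\gamma_2,\dots,\gamma_j$ are folds. Hence
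\[
\lout(\gamma)\le\lout(\gamma_1)\le\lout(\gamma_j)\le\lout(\gamma),
\]
where the middle inequality is strict if $j\ge2$. So $j=1$ and $P$ is a tied bigon. But then the two slots of $\gamma$ lie on one side of a band and have the same mark, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Let $P$ be a piece with $c$ cusps and $o$ outer folds. If $P$ is a disk, then $c-o\le|P|-2$. Indeed, this is Lemma \ref{lem:few} when $o=0$, and it follows from $c\le|P|-o$ when $o\ge1$. If $P$ is not a disk, then $\chi(P)\le0$. In all cases $\frac12|P|-\chi(P)\ge\frac12(c-o)$. Sum over the pieces, and use \eqref{eq:Euler} and Lemma \ref{lem:many}.
\end{proof}

\section{A lower bound under the $n$-RF condition}\label{sec:RF}

In this section we prove Theorem \ref{thmA:main}(2). By Lemma \ref{lem:derivative} we may change the HNN decomposition so that $D=1$, keeping the $n$-RF condition and the function $\mu$. We take $p(w)>0$ and cut $S$ as in Section \ref{sec:normal}. The outer boundary is elliptic, so there are no outer corners. The stabilizer of $\ell$ is $\langle w\rangle$, since a proper root of $w$ would give $\mu$ a smaller period.

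The edges of $\ell$ between heights $k$ and $k+1$ form a \emph{zigzag} of $2\mu(k)+1$ consecutive edges, alternately up and down. Every fold of $\ell$ lies in a zigzag. Let $m=\max\mu\ge1$. Call a zigzag \emph{long} if $\mu(k)=m$ and \emph{short} otherwise. By hypothesis there is exactly one long zigzag modulo $\langle w\rangle$.

We use new levels and marks. The edges of a long zigzag have \emph{levels} $0,1,\dots,2m$ in order. Those of a short zigzag have levels $1,2,\dots,2\mu(k)+1$, so they lie in $[1,2m-1]$. Each fold raises the level by one. A down edge has odd level in a long zigzag and even level in a short one.

If both ends of an arc have level $0$, mark both $-$. If both have level $2m$, mark both $+$. On every other arc, mark the end of higher level $+$ and the other end $-$, breaking ties arbitrarily.

A slot on a down edge is the exit of a peak and the entry of a valley. Place a \emph{token} at each such slot. If the slot is marked $+$, send the token through the peak into the piece containing that peak. If it is marked $-$, send the token through the valley instead. A token is \emph{reserved} if the corner it passes through lies in a long zigzag and has entry $-$ and exit $+$. Otherwise it is \emph{free}.

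Every long zigzag on $\partial S$ begins with $-$ and ends with $+$, so it contains a fold with entry $-$ and exit $+$. A token passes through this fold, whether it is a peak or a valley. Hence there are at least $\deg(S)$ reserved tokens.

\begin{lemma}\label{lem:tokens}
A disk piece $P$ without straight corners receives a free token or at least $n$ reserved tokens.
\end{lemma}

\begin{proof}
The corners of $P$ are all peaks or all valleys. We treat peaks. For valleys, exchange entries with exits and $+$ with $-$, and replace each level $k$ by $2m-k$.

Let $k\in[1,2m-1]$ be the largest exit level in $P$, and call the corners with exit level $k$ \emph{top} corners. The slots of level $k$ in $P$ are exactly their exits. Each arc of $P$ at such a slot has an end of level $k$ marked $+$, and so supplies $P$ with a token. If $k$ is even, that token is free. So let $k$ be odd. Then all top corners are copies of one fold of the long zigzag. We may also assume that every exit of level $k-1$ in $P$ is marked $-$, since otherwise it supplies a free token.

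Suppose first that some corner is not a top corner, so that $k\ge3$. Take a maximal run of $j$ consecutive top corners. Each of the $j-1$ arcs inside the run has an end marked $+$. A slot of a corner that is not a top corner either has level less than $k-1$, or is an exit of level $k-1$ and so is marked $-$. Hence the two arcs bounding the run have their $+$ ends on the run. Thus $j+1$ of the $2j$ slots of the run are marked $+$. Some corner has both slots marked $+$, and it supplies a free token.

Now suppose that all corners $\gamma_1,\dots,\gamma_r$, listed around $\partial P$, are top corners. After conjugating and translating, we may assume that the vertex of $P$ has stabilizer $A$ and that the fold of $\ell$ in question is $(e,ae)$. Here $e$ is an edge at that vertex with stabilizer $C'\in\{C_1,C_2\}$, and $a\in A\setminus C'$. Then $\gamma_i$ is the fold $g_i(e,ae)$ of the axis $g_i\ell$, for some $g_i\in A$.

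Put $\epsilon_i=1$ and $u_i=g_i$ if $\partial P$ runs through $\gamma_i$ from entry to exit. Otherwise put $\epsilon_i=-1$ and $u_i=g_ia$. Then $\partial P$ passes through $\gamma_i$ from $u_ie$ to $u_ia^{\epsilon_i}e$, so $u_{i+1}=u_ia^{\epsilon_i}c_i$ with $c_i\in C'$. This gives a relation \eqref{eq:RF}. If $\epsilon_i=-\epsilon_{i+1}$ and $c_i=1$, then $g_i=g_{i+1}$, contrary to Lemma \ref{lem:pieces}(3). By the $n$-RF condition, at least $n$ corners have the same $\epsilon_i$. Their exits lie on distinct arcs, so $P$ receives at least $n$ tokens.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA:main}(2)]
Let $N_f$ and $N_r$ be the numbers of free and reserved tokens. Then there are $2(N_f+N_r)$ fold corners. A piece with a straight corner has at least two of them, and in \eqref{eq:Euler} these compensate for $\chi(P)\le1$. By Lemma \ref{lem:tokens}, there are at most $N_f+N_r/n$ disk pieces without straight corners. Therefore
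\[
-\chi(S)\ge(N_f+N_r)-\left(N_f+\frac{N_r}n\right)=\left(1-\frac1n\right)N_r\ge\left(1-\frac1n\right)\deg(S).\qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Free products and HNN extensions}
A splitting with trivial edge groups can be turned into a malnormal oriented tree with any prescribed drift.

\begin{lemma}\label{lem:gadget}
Let $H$ act on a tree $T_0$ without inversions and with trivial edge stabilizers, and let $\phi\colon H\to\Z$ be a homomorphism. Then there is a malnormal oriented $H$-tree with drift $\phi$ in which $F(g)=2|g|$ for all $g\in H$, where $|g|$ is the translation length in $T_0$.
\end{lemma}

\begin{proof}
Choose an integer $\eta(e)$ for each edge of $T_0$, with $\eta(ge)=\eta(e)+\phi(g)$. For each vertex $v$ of $T_0$, take a line with vertices $(v,k)$, $k\in\Z$, directed towards increasing $k$. For each edge $e$ of $T_0$ with ends $v$ and $v'$, add a vertex $\hat e$ and two new edges directed to $\hat e$, from $(v,\eta(e))$ and from $(v',\eta(e))$. The result is a tree, since collapsing the lines gives a subdivision of $T_0$. The action $g(v,k)=(gv,k+\phi(g))$ extends to it and has drift $\phi$.

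Every fold contains a new edge, and new edges have trivial stabilizers. So the tree is malnormal. An element that is elliptic in $T_0$ preserves one of the lines and has $F=0$. For a hyperbolic element, the peaks of its axis are the vertices $\hat e$ with $e$ on its axis in $T_0$, because each $(v,k)$ has only one edge below it. Peaks and valleys alternate, so $F(g)=2|g|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA:main}(1) and \ref{thmA:free}]
In each case we give a tree to which Theorem \ref{thm:tree} applies and for which $F$ vanishes on the vertex groups.

If $C_1,C_2$ are malnormal and $w$ is mixed, take the Bass--Serre tree. If $C$ is trivial, apply Lemma \ref{lem:gadget} to the Bass--Serre tree with $\phi=p$.

For Theorem \ref{thmA:free}, choose $\phi\colon A\star B\to\Q$ with $\phi(w)\ne0$. A given $w$-surface involves only finitely many elements of $A$ and $B$. So we may replace $A$ and $B$ by finitely generated subgroups. The surface stays boundary-incompressible, and translation lengths do not change. The image of $\phi$ is now infinite cyclic, and we apply Lemma \ref{lem:gadget} to the Bass--Serre tree of $A\star B$.
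\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA:Howie} and \ref{thmA:HNN}]
Let $u\ne1$ lie in $\nc{w^m}$. Write it as a product of $N\ge1$ conjugates of $w^{\pm m}$, with $N$ minimal. This gives a planar $w$-surface $S$ with one outer component, representing $u^{\pm1}$, and with $-\chi(S)=N-1$ and $\deg(S)=mN$. It is boundary-incompressible: the third boundary of a compressing pair of pants would be null-homotopic, and capping it off would give an expression with $N-2$ factors.

Theorem \ref{thm:tree}, applied to the trees of the previous proof, now gives
\begin{equation}\label{eq:area}
(m-2)N+2\le F(u).
\end{equation}
For $m\ge2$ this forces $F(u)>0$, so $u$ does not lie in a vertex group. This proves the embedding statements.

In $A\star B$ and in $A\star\Z$, the number $F(u)$ is at most twice the length of any word representing $u$ in the alphabet $A\cup B$ or $A\cup\{t^{\pm1}\}$, respectively. So for $m\ge3$, inequality \eqref{eq:area} is a linear isoperimetric inequality for the relative presentation $\langle A,B\mid w^m\rangle$ or $\langle A,t\mid w^m\rangle$. This is relative hyperbolicity in the sense of Osin \cite{Osin}.
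\end{proof}

\subsection{Sharpness}\label{subsec:examples}

\begin{example}[The constant]\label{ex:sharp}
Let $A=\langle a\mid a^n\rangle$ and $w=at^q\in A\star\Z$, with $n,q\ge2$. Put $z=(t^{-1}wt)w^{-1}$. Then $za=t^{-1}at$ has order $n$, so $\prod_{i=0}^{n-1}a^iza^{-i}=1$. This gives a sphere $S$ with $2n$ boundary components, each representing $w^{\pm1}$, and
\[
-\chi(S)=2n-2=\left(1-\tfrac1n\right)\deg(S).
\]
All exponent sums in the image of $\pi_1(S)$ are divisible by $q$. A boundary compression would therefore give an element commuting with $w$ whose exponent sum is $-1$ mod $q$. But the centralizer of $w$ is $\langle w\rangle$. So $S$ is boundary-incompressible. Taking $n=2$ shows that the constant $\frac12$ in Theorems \ref{thmA:main}(1) and \ref{thmA:free} is attained for every exponent sum $q\ge2$.
\end{example}

\begin{example}[Exponent sum zero]\label{ex:zero}
Take the same $A$ with $n\ge3$, and let $w=ab$ with $b=tat^{-1}$. Then $\prod_{i=0}^{n-1}a^{-i}wa^{i}=ab^na^{n-1}=1$. This gives a sphere with $n$ boundary components, all representing $w$, so it is boundary-incompressible. It has $-\chi(S)=(1-\frac2n)\deg(S)$, which is $\frac13\deg(S)$ for $n=3$. The surface lies in $\langle a\rangle\star\langle b\rangle$, so the homological hypothesis is also needed in Theorem \ref{thmA:free}.
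\end{example}

\begin{example}[Words that are not mixed]
Let $H=\langle c,t\mid tct^{-1}=c^{-1}\rangle$ and $w=t$. Here $A=C_1=C_2=\langle c\rangle$, so malnormality is automatic. For odd $k>0$, the relation $t^k(ct^{-k}c^{-1})=c^{-2}$ gives a boundary-incompressible $w$-admissible pair of pants of degree $2k$. So no positive constant works.
\end{example}

\section{Questions}\label{sec:questions}

By Example \ref{ex:zero}, the constant $1-\frac1n$ cannot hold for all words of exponent sum zero when $3\le n<\infty$. For nonzero exponent sum, the following part of Chen's question remains.

\begin{question}
Suppose that all nontrivial elements of $A$ have order at least $n$, where $3\le n\le\infty$, and that $w\in A\star\Z$ has $p(w)\ne0$ but no dominant descent. Does every boundary-incompressible $w$-admissible surface satisfy $-\chi(S)\ge(1-\frac1n)\deg(S)$?
\end{question}

We do not know the answer even when $t^{-1}$ does not occur in $w$. Example \ref{ex:sharp} shows that no larger constant is possible.

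The proof of Theorem \ref{thmA:Howie} shows that Conjecture \ref{conj:Howie} holds for every word satisfying the bound $\frac12$. This suggests asking for the exceptions.

\begin{question}
For which $w\in A\star B$ of finite order in the abelianization is there a boundary-incompressible $w$-admissible surface with $-\chi(S)<\frac12\deg(S)$?
\end{question}

\end{document}
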